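\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\WW}{\mathbb W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
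\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bk}{\mathbf k}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title{localization of affine w-algebras at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine W-algebra of level $k$ maps to the global sections of a sheaf of asymptotic vertex
algebras on the arc space of the Grothendieck-Springer resolution of the Slodowy slice. We prove
that this map is an isomorphism exactly when the nilpotent element is not principal and $k+h^\vee$
is not a nonnegative rational number. If the level is treated as a polynomial variable, the
condition on it disappears. At the critical level we compute the global sections over every linear
subspace of the Cartan subalgebra. The zero subspace gives the localization theorem of Arakawa,
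Kuwabara, and Malikov.
\end{abstract}

\maketitle

\section{introduction}

\subsection{ }
Let $\fg$ be a simple complex Lie algebra, $f\in\fg$ a nilpotent element, $\SSS$ the Slodowy slice
at $f$, and $\tilde S$ the preimage of $\SSS$ under the Springer resolution. Central quotients of
the finite W-algebra can be recovered from quantizations of the symplectic variety $\tilde S$,
\cite{DK}. The method is the microlocal one of Kashiwara and Rouquier \cite{KR}, and for $f=0$ the
result is the isomorphism on which the Beilinson-Bernstein theory \cite{BB} rests.

Arakawa, Kuwabara, and Malikov found the chiral counterpart. They constructed a sheaf of asymptotic
vertex algebras on the arc space $J_\infty\tilde S$, and their main result
\cite[Theorem 3.3.3.1]{AKM} is the isomorphism
\begin{equation}
\label{akm}
\cW^{-h^\vee}_0(\fg,f)\iso\Gamma(J_\infty\tilde S,\cD^{ch}_{\tilde S,\sqrt\hbar})^{\CC^*}.
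\end{equation}
On the left is the affine W-algebra at the critical level, divided by the augmentation ideal of
the Feigin-Frenkel center $\fz$. Thus (\ref{akm}) concerns one level and one central character.

Sheaves of this kind have since been built on hypertoric and quiver varieties \cite{Ku,AFM,CSYZ},
and other BRST reductions have been identified with algebras of global sections in \cite{ADS}. At
non-critical levels Dhillon and Raskin \cite{DR} realize categories of modules over W-algebras on
the affine flag variety, which is a localization in a different sense. As far as we know,
(\ref{akm}) has not been extended to the non-critical W-algebras $\cW^k(\fg,f)$.

\subsection{ }
Away from the critical level the Springer resolution has to be replaced with the
Grothendieck-Springer resolution. The latter has a chiral quantization at every level $k$,
constructed in \cite{AChM} for $k=-h^\vee$ and in \cite{AFK} in general. Hamiltonian reduction
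turns it into a sheaf $\cD^k_{\tS,\sqrt\hbar}$ on $J_\infty\tS$, where $\tS$ is the preimage of
$\SSS$, and gives an embedding
\begin{equation}
\label{intro-map}
\cW^k(\fg,f)\longrightarrow\Gamma(J_\infty\tS,\cD^k_{\tS,\sqrt\hbar})^{\CC^*}.
\end{equation}
One would like (\ref{intro-map}) to be an isomorphism at all non-critical levels. This is false,
and we determine the exact range:
\begin{equation}
\label{intro-main}
\text{(\ref{intro-map}) is an isomorphism}\iff
f\text{ is not principal and }k+h^\vee\notin\QQ_{\geq0}.
\end{equation}
The excluded levels are recovered by letting the level vary. For $f$ not principal,
(\ref{intro-map}) is an isomorphism over the polynomial ring $\CC[\bk]$. Hence at {\em every} level
$\cW^k(\fg,f)$ consists of those global sections that extend to the whole family.

At the critical level the sheaf can be restricted to the part $\tS_\fa$ of $\tS$ lying over a
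linear subspace $\fa$ of the Cartan subalgebra $\fh$. For all $f$ and $\fa$ we prove
\begin{equation}
\label{intro-crit}
\cW^{-h^\vee}(\fg,f)\otimes_\fz\CC[J_\infty\fa]\iso
\Gamma(J_\infty\tS_\fa,\cD_{\tS_\fa,\sqrt\hbar})^{\CC^*}.
\end{equation}
The case $\fa=0$ is (\ref{akm}), and the case $\fa=\fh$ retains the entire center. For $f=0$ these
two cases are in \cite{AChM}.

For $k+h^\vee\in\QQ_{>0}$ we show that the right side of (\ref{intro-map}) is too large, but we do
not describe it. Extensions of $V^k(sl_2)$ inside free field algebras at the levels $k+2=1/q$ are
studied in \cite{CNS}.

\subsection{ }
By (\ref{intro-main}), the result can hold for $f=0$ and fail for the principal $f$ at the same
level. So global sections do not commute with Hamiltonian reduction. They do commute modulo each
power of $\hbar$, and the problem is to control the limit.

Sect.~\ref{sect-flag} therefore studies the symbols of sections that exist on the flag variety only
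up to a given order. For $k+h^\vee\notin\QQ_{\geq0}$ we reduce to $sl_2$, one simple root at a
time, much as in the description of W-algebras by screening operators \cite{FF,Ge}. At positive
rational levels we construct extra sections from singular vectors of Wakimoto modules. At the
critical level we use changes of the formal coordinate to move off the root hyperplanes.

Sect.~\ref{sect-w} transfers these facts to $\tS$. The main result is Theorem~\ref{main}, and
sect.~\ref{example} exhibits the first extra sections. We use the constructions and the local
theorems of \cite{AKM}, but not (\ref{akm}).

\section{chiral differential operators on the grothendieck-springer resolution}
\label{sect-flag}

\subsection{The sheaf and its symbols}

\subsubsection{ }
Let $G$ be the simply connected group with Lie algebra $\fg$, $X$ its flag variety, $W$ the Weyl
group, $w_0\in W$ the longest element, and $\rho$ the half sum of positive roots. The invariant
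form $(.,.)$, with long roots of squared length 2, identifies $\fg$ and $\fh$ with their duals.
Put $\kappa=k+h^\vee$.

We abbreviate $J_\infty Z$ to $JZ$ and write $\CC[JZ]$ for its global functions. If $Z$ is smooth,
the push-forward of $\cO_{JZ}$ to $Z$ is a sum $\cJ_Z=\bigoplus_{n\geq0}\cJ^n_Z$ of vector bundles.
Here $n$ is the number of derivatives, which we call the {\em jet degree}. These bundles commute
with \'etale pull-back.

Let $Y$ be the variety of pairs $(x,\fb)$, where $\fb\in X$ and $x\in\fb$, with its maps
$\mu:Y\to\fg$ and $\nu:Y\to\fh$. Over the regular elements of $\fg$ it coincides with
$\fg\times_{\fh/W}\fh$, and over the regular semisimple ones it is a $W$-torsor. In particular $W$
acts birationally on $JY$.

For a simple root $\alpha$, let $Y^\alpha$ be the variety of pairs $(x,\fp)$, where $\fp$ is a
minimal parabolic subalgebra of type $\alpha$ and $x\in\fp$. Let $\eta:Y\to Y^\alpha$ be the
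projection. Denote by $\Sigma^\alpha\subset Y^\alpha$ the locus where the image of $x$ in
$\fp/\mathrm{rad}\,\fp\cong sl_2$ vanishes, and by $I_\alpha$ its ideal sheaf.

\subsubsection{ }
\label{facts}
Let $\cD^k$ be the sheaf of vertex algebras on $X$ obtained by taking invariants of the arc group
of the torus in the level $k$ chiral differential operators on the base affine space \cite{AFK}.
We need the following facts, see \cite{AFK} and \cite[\S\S6.1--6.3]{Fr}.

(a) The sheaf $\cD^k$ is $G$-equivariant, is graded by conformal weight $\Delta\geq0$, and depends
polynomially on $k$. There is a graded morphism $V^k(\fg)\to\Gamma(X,\cD^k)$, whose zero modes
differentiate the $G$-action. Over the big cell $U$ we have $\cD^k=\cD^{ch}_U\otimes\pi^\kappa$,
where $\pi^\kappa$ is the Heisenberg vertex algebra of $(\fh,\kappa(.,.))$, and the morphism is the
Wakimoto realization in $\WW_0=\cD^k(U)$. Replacing $\pi^\kappa$ with a Fock module gives the
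Wakimoto module $\WW_\lambda$, which has the character of the Verma module of highest weight
$\lambda$. If $\kappa\neq0$, the Sugawara operator $L_0$ acts on $\WW_0$ by the conformal weight.

(b) Let $F^n$ be Li's decreasing filtration \cite{Li}, with $F^n=\cD^k$ for $n\leq0$. On $\WW_0$,
the space $F^n$ is spanned by the monomials in the free fields of jet degree at least $n$. In
conformal weight $\Delta$ we have $F^{\Delta+1}=0$. The quotient $F^n/F^{n+1}$ is the push-forward
of $\cJ^n_Y$ to $X$; in each conformal weight it is an equivariant vector bundle. The morphism in
(a) induces the injection $\mu^*:\gr V^k(\fg)=\CC[J\fg]\to\CC[JY]$.

(c) Let $\alpha$ be a simple root and $U^\alpha$ the big cell of the corresponding partial flag
variety. Then
\[
\WW_\lambda=\cB_\lambda\otimes\WW^{sl_2}_{\langle\lambda,\alpha^\vee\rangle},
\]
where the second factor has shifted level $\kappa_\alpha=2\kappa/(\alpha,\alpha)$. The first factor
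is the tensor product of $\cD^{ch}(U^\alpha)$ and a Fock module for $\alpha^\perp\subset\fh$, so it
depends only on $\lambda$ modulo $\CC\alpha$. The Wakimoto realization factors through
$\cB_0\otimes V^{\kappa_\alpha-2}(sl_2)$. The subalgebra $sl_2\subset\fg$ attached to $\alpha$ acts
diagonally, and on $\cB_\lambda$ it acts by linear changes of the generators. This quantizes the
following description of $\eta$ over $U^\alpha$:
\[
\mathrm{id}\times\mu:\;Q\times\widetilde{sl_2}\longrightarrow Q\times sl_2,\qquad
Q=T^*U^\alpha\times\alpha^\perp,\quad\gr\cB_0=\CC[JQ].
\]

\subsubsection{ }
\label{symbols}
For $n\geq0$ and $1\leq r\leq\infty$, with $F^\infty=0$, define
\[
Z^n_r=\mathrm{Im}\bigl(\Gamma(X,F^n/F^{n+r})\longrightarrow\Gamma(Y,\cJ^n_Y)\bigr),
\qquad Z_r=\bigoplus_nZ^n_r.
\]
Thus $Z_\infty$ consists of the symbols of global sections. The spaces
$\CC[JY]=Z_1\supset Z_2\supset\cdots\supset Z_\infty$ are $JG$-stable $\CC[J\fg]$-modules.

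A vector is called {\em $\fg$-finite} if it lies in a finite dimensional $\fg$-submodule.

\begin{lem}
\label{finite}
$\Gamma(X,F^n/F^{n+r})$ is the space of $\fg$-finite vectors in $\Gamma(U,F^n/F^{n+r})$.
\end{lem}

{\em Proof.} Fix a conformal weight. The sheaf then has a finite filtration whose quotients are
equivariant vector bundles, so its global sections form a finite dimensional $\fg$-module.

Conversely, consider the sheaf of polar parts along $X\setminus U$. It is filtered by the sheaves
of polar parts of these bundles. A nonzero polar part of a section of such a bundle is never
$\fg$-finite, because a vector field from $\fg$ transversal to a polar divisor raises the order of
the pole. Hence a $\fg$-finite section over $U$ has no polar part. \hfill$\qed$

\subsection{Levels with $\kappa\notin\QQ_{\geq0}$}

\subsubsection{ }
In rank one the usual Casimir argument suffices.

\begin{lem}
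\label{sl2}
If $\fg=sl_2$ and $\kappa\notin\QQ_{\geq0}$, then $\Gamma(\PP^1,\cD^k)=V^k(sl_2)$.
\end{lem}

{\em Proof.} Both sides equal $\CC$ in conformal weight 0. If the quotient is nonzero, its lowest
conformal weight $\Delta$ is therefore positive. The corresponding component is finite dimensional
and is killed by $t\,sl_2[t]$. On an irreducible summand of highest weight $\ell\geq0$ the Sugawara
formula gives $\ell(\ell+2)=4\kappa\Delta$. So $\kappa\in\QQ_{\geq0}$, a contradiction.
\hfill$\qed$

\subsubsection{ }
In any rank, the symbol of an approximate section is close to a function on $JY^\alpha$.

\begin{prop}
\label{approx}
Let $\kappa\notin\QQ_{\geq0}$ and let $\alpha$ be a simple root. Given $n$ and $s$, for all large
$r$ the space $Z^n_r$ consists of sections of the subsheaf
\[
\cJ^n_{Y^\alpha}+I_\alpha^s\cdot\eta_*\cJ^n_Y\;\subset\;\eta_*\cJ^n_Y.
\]
\end{prop}

{\em Proof.} First let $\fg=sl_2$, so that $I_\alpha$ is the ideal of the origin. In conformal
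weights below $n+r$ we have $F^{n+r}=0$. There $Z^n_r$ agrees with $Z^n_\infty$, which lies in
$\CC[Jsl_2]$ by Lemma~\ref{sl2} and \ref{facts}(b). As $\mu$ is proper, $\Gamma(Y,\cJ^n_Y)$ is a
finitely generated graded $\CC[sl_2]$-module, and linear functions have conformal weight 1. For
large $r$ its components of weight at least $n+r$ therefore lie in
$I_\alpha^s\Gamma(Y,\cJ^n_Y)$.

In general, since $Z_r^n$ is $G$-stable, it is enough to work over $U^\alpha$. Write
$\cB_0=\bigoplus_i\cB_0^i$ according to jet degree. By \ref{facts}(c) there is an isomorphism of
$sl_2$-modules
\[
(F^n/F^{n+r})\WW_0=\bigoplus_{i\geq0}\cB_0^i\otimes(F^{n-i}/F^{n-i+r})\WW_0^{sl_2},
\]
and $sl_2$ acts locally finitely on each $\cB^i_0$. A section over $X$ is $sl_2$-finite, so its
components in the second factors are $sl_2$-finite as well. By Lemma~\ref{finite} they extend to
$\PP^1$. Hence the symbol of the section lies in
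$\bigoplus_{i\leq n}\Gamma(Q,\cJ_Q^i)\otimes Z_r^{n-i}(sl_2)$. Since
$\kappa_\alpha\notin\QQ_{\geq0}$, the first case applies. \hfill$\qed$

\subsection{Positive rational levels}

\subsubsection{ }
\label{rank-one}
Let $\fg=sl_2$, with standard basis $x_+,x_0,x_-$. The Wakimoto realization is
\begin{equation}
\label{wak}
x_+=\beta,\qquad x_0=-2{:}\gamma\beta{:}+b,\qquad
x_-=-{:}\gamma^2\beta{:}+k\,\partial\gamma+\gamma b,
\end{equation}
where $\beta(z)\gamma(w)\sim(z-w)^{-1}$ and $b(z)b(w)\sim2\kappa(z-w)^{-2}$. We identify weights
with eigenvalues of $x_0$. Formulas (\ref{wak}) have two consequences.

(W1) A singular vector of $\WW_\ell$ is killed by $\beta_{(j)}$, $j\geq0$. So it does not involve
$\gamma$, and its weight lies in $\ell+2\ZZ_{\geq0}$.

(W2) Modulo the images of the negative modes of $x_+$ and $x_0$, every vector is a polynomial in
the modes of $\gamma$; this follows by induction on the number of factors $b$. So the weights of
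$\WW_\ell/t^{-1}\fg[t^{-1}]\WW_\ell$ lie in $\ell-2\ZZ_{\geq0}$.

We also use two facts about $\widehat{sl}_2$. The first is the Kac-Kazhdan theorem \cite{KK}. For
$\kappa\neq0$, the highest weights of the composition factors of a Verma module are obtained from
its highest weight by sequences of steps
\[
\ell\mapsto\ell\mp2m,\qquad m=d\kappa\pm(\ell+1)\in\ZZ_{>0},
\]
where $d\in\ZZ_{\geq0}$, and $d>0$ for the lower sign. Each step raises the degree by $md$ and
yields a singular vector. The second fact is that for $\kappa=p/q$, with $p,q$ coprime positive
integers, the Weyl modules of highest weights $p-1,2p-1,3p-1,\ldots$ are irreducible \cite{Ma}; see
also \cite[\S2.2]{MY}.

\begin{lem}
\label{embed}
Let $\kappa=p/q$ as above and $a\in\ZZ_{>0}$. Every irreducible subquotient of $\WW_{ap-1}$ on
which $sl_2$ acts locally finitely embeds into $\WW_{(2-a)p-1}$.
\end{lem}

{\em Proof.} Each Kac-Kazhdan step changes $\ell+1$ to $-(\ell+1)$ modulo $2p$ and does not
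decrease $(\ell+1)^2$. Hence the subquotient has highest weight $a'p-1$, with $a'\geq a$ and
$a'\equiv a$ mod 2, and it is a Weyl module. Put $\ell=(2-a)p-1$. It suffices to find an
$sl_2$-finite singular vector of weight $a'p-1$ in $\WW_\ell$.

Any singular vector $v$ of this weight is $sl_2$-finite. Indeed, $(x_-)_{(0)}^{a'p}v$ is singular
of weight $-a'p-1<\ell$, so it vanishes by (W1).

If $a=a'=1$, take the highest weight vector. Otherwise
\[
m=(a+a'-2)p/2,\qquad d=(a'-a+2)q/2
\]
are positive integers with $m=d\kappa-\ell-1$ and $\ell+2m=a'p-1$. Let $(\kappa',\ell')$ be a point
of the line $m=d\kappa'-\ell'-1$ with $\kappa'$ irrational. The corresponding Verma module has
composition factors of highest weights $\ell'$ (once) and $\ell'+2m$ only. If the canonical map
from it to $\WW_{\ell'}$ had a nonzero cokernel, the weight $\ell'+2m$ would occur in the lowest
degree of the cokernel, contrary to (W2). So the map is onto, and it is bijective because the
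characters agree; cf.\ \cite[\S6.3]{Fr}.

Thus $\WW_{\ell'}$ has a singular vector of weight $\ell'+2m$ in degree $md$. The existence of such
a vector is a Zariski closed condition on the line, so it also holds at $(\kappa,\ell)$.
\hfill$\qed$

\subsubsection{ }
Now let $\fg$ be arbitrary.

\begin{lem}
\label{minus-rho}
If $\kappa\in\QQ_{>0}$, then $\WW_{-\rho}$ contains a nonzero $\fg$-finite vector.
\end{lem}

{\em Proof.} Let $p_i$ be the numerator of $\kappa_{\alpha_i}$, and $\omega_i$ the fundamental
weights. The lattice $\bigoplus_i\ZZ p_i\omega_i$ consists of the integral weights whose products
with all roots lie in $\kappa\ZZ$, so it is $W$-stable. Put $\rho^*=\sum_i p_i\omega_i$ and
\[
\lambda_w=\rho^*+w\rho^*-\rho,\qquad w\in W.
\]
We show by induction on the length of $w$ that $\WW_{\lambda_w}$ has a nonzero $\fg$-finite vector.
This is enough, since $\lambda_{w_0}=-\rho$. The weight $\lambda_1$ is dominant, so for $w=1$ the
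highest weight vector will do.

Let $s_iw>w$. Then $\langle\lambda_w,\alpha_i^\vee\rangle=ap_i-1$ for an integer $a\geq2$, and
\[
\lambda_{s_iw}=\lambda_w-(a-1)p_i\alpha_i,\qquad
\langle\lambda_{s_iw},\alpha_i^\vee\rangle=(2-a)p_i-1.
\]
Using \ref{facts}(c), write a nonzero $\fg$-finite vector as
$u=\sum_j u_j\otimes v_j\in\cB_{\lambda_w}\otimes\WW^{sl_2}_{ap_i-1}$, with the $u_j$ linearly
independent. The $v_j$ are $sl_2$-finite. The $\widehat{sl}_2$-module that they generate has an
irreducible quotient $L$, and the image of $u$ in the $\hat\fg$-module $\cB_{\lambda_w}\otimes L$
is nonzero and $\fg$-finite. By Lemma~\ref{embed} this module embeds into
$\WW_{\lambda_{s_iw}}$. \hfill$\qed$

\begin{prop}
\label{extra}
If $\kappa\in\QQ_{>0}$, then $Z_\infty$ contains a function that is not fixed by $w_0$.
\end{prop}

{\em Proof.} Take a nonzero $\fg$-finite $u\in\WW_{-\rho}$ that is homogeneous for the conformal
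weight, and identify all Fock spaces with $\pi^\kappa$. The highest weight vector of $\WW_\rho$ is
also $\fg$-finite. Its intertwining operator from $\WW_{-\rho}$ to $\WW_0$ is, up to a power of
$z$,
\[
E^-(z)E^+(z),\qquad E^\pm(z)=\exp\Bigl(-\sum_{\pm j>0}\frac{\rho_{(j)}}{j\kappa}z^{-j}\Bigr).
\]
Zero modes of $\fg$ satisfy the Leibniz rule with respect to intertwining operators. Hence the
coefficients $v_N$ of $E^-(z)E^+(z)u=\sum_Nv_Nz^N$ are $\fg$-finite. By Lemma~\ref{finite} they
belong to $\Gamma(X,\cD^k)$.

Write $E^+(z)u=\sum_{j\geq0}u_jz^{-j}$, a finite sum. Let $n$ be the least jet degree that occurs
in the $u_j$, and $\phi_j$ the component of $u_j$ of that degree. Put $y=\rho_{(-1)}/\kappa$. The
other negative modes of $\rho$ raise the jet degree. So for $N\geq0$ we have $v_N\in F^n$, and its
class in $F^n/F^{n+1}$ is
\[
\frac{y^N}{N!}\,\psi_N,\qquad\psi_N=\sum_j\frac{y^j\phi_j}{(N+1)\cdots(N+j)}.
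\]
Here $\psi_N$ is a nonzero rational function of $N$ with values in a finite dimensional space.

As a function on $Y$, $y$ equals $(\rho,\nu)/\kappa$, so $w_0y=-y$. If all the classes above were
fixed by $w_0$, we would have $w_0\psi_N=(-1)^N\psi_N$ for all $N\geq0$. This is impossible for a
nonzero rational function. \hfill$\qed$

\subsection{The critical level}

\subsubsection{ }
Let $\kappa=0$. Then $\pi^0=\CC[J\fh]$ is a constant central subsheaf of $\cD^{-h^\vee}$,
\cite{AChM}. The center $\fz$ of $V^{-h^\vee}(\fg)$ maps into it, and $\gr\fz=\CC[J(\fh/W)]$,
\cite{FF,Fr}. For a linear subspace $\fa\subset\fh$ put
\[
\cD_\fa=\cD^{-h^\vee}\otimes_{\CC[J\fh]}\CC[J\fa],\qquad
V_\fa=V^{-h^\vee}(\fg)\otimes_\fz\CC[J\fa],
\]
\[
Y_\fa=\nu^{-1}(\fa),\qquad A_\fa=\CC[J(\fg\times_{\fh/W}\fa)].
\]
For $\fa=0$ we get $Y_\fa=T^*X$ and the chiral differential operators on $X$. We define
$Z_r\subset\CC[JY_\fa]$ for $\cD_\fa$ as in sect.~\ref{symbols}.

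\begin{lem}
\label{jets}
The pull-back $A_\fa\to\CC[JY_\fa]$ is injective. It is bijective if $\fa$ contains a regular
element.
\end{lem}

{\em Proof.} It suffices to treat jets of a finite order $m$. Let $\cN$ be the nilpotent cone. By
the theorem of Eisenbud and Frenkel \cite[Appendix]{Mu}, the zero fiber $J_m\cN$ of
$J_m\fg\to J_m(\fh/W)$ is an irreducible complete intersection of dimension $(m+1)\dim\cN$. Call a
jet irregular if it starts at a non-regular element of $\fg$. Such jets form a closed cone that
does not contain $J_m\cN$. By scaling and semicontinuity, all fibers have dimension
$(m+1)\dim\cN$, and their irregular parts have smaller dimension.

So $P=J_m\fg\times_{J_m(\fh/W)}J_m\fa$ is a complete intersection, hence Cohen-Macaulay, and the
irregular jets have codimension at least 1 in it. If $\fa$ contains a regular element, they lie
over a proper closed subset of $J_m\fa$ and have codimension at least 2. Restriction of functions
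from $P$ to the complement of the irregular jets is therefore injective, and in the second case
bijective. This complement is a dense open subset of the smooth variety $J_mY_\fa$. \hfill$\qed$

\medskip
The pull-back factors as $A_\fa\twoheadrightarrow\gr V_\fa\to\CC[JY_\fa]$. Hence
$\gr V_\fa=A_\fa$, and the filtration of $V_\fa$ is induced from that of $\cD_\fa$.

\subsubsection{ }
At the critical level the spaces $Z^n_r$ stabilize.

\begin{prop}
\label{stab}
For each $\fa$ and $n$ we have $Z^n_r=A^n_\fa$ for all large $r$, where $A^n_\fa$ is the component
of jet degree $n$.
\end{prop}

{\em Proof.} Clearly $A_\fa^n\subset Z_r^n$. If $\rho\in\fa$, Lemma~\ref{jets} gives equality for
$r=1$. Otherwise put $\fa'=\fa\oplus\CC\rho$ and $\cD'=\cD_{\fa'}$. Choose $c\in\fh$ with
$(c,\fa)=0$ and $(c,\rho)=1$, and write $c_j=c_{(-j)}$. Then
$\cD_\fa=\cD'/(c_1,c_2,\ldots)$.

{\em Step 1: a splitting.} The Sugawara operators $L_m$, $m\geq1$, act on the sheaves $\cD^k$ and
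have limits at $\kappa=0$. The free field formulas of \cite[\S6.2]{Fr} show that the limits lower
the conformal weight by $m$, map $F^i$ to $F^{i-m}$, and satisfy
\[
[L_m,b_{(j)}]=-j\,b_{(m+j)}+m(m+1)(b,\rho)\,\delta_{m+j,0},\qquad b\in\fh.
\]
Since $\rho\in\fa'$, they act on $\cD'$. Put $D_m=L_m/(m(m+1))$. The commutator $[D_m,c_j]$ is 0
for $j<m$, is 1 for $j=m$, and is a multiple of $c_{j-m}$ for $j>m$. Define
\[
\Pi_m=\sum_{i\geq0}\frac{(-1)^i}{i!}\,c_m^iD_m^i,\qquad\Pi=\Pi_1\Pi_2\Pi_3\cdots.
\]
The sums and the product are finite in each conformal weight. We have $\Pi_mc_m=0$, and $\Pi_m$
commutes with $c_j$ for $j<m$. So $\Pi$ kills the ideal $(c_1,c_2,\ldots)$ and is the identity
modulo this ideal. It defines a splitting $\Pi:\cD_\fa\to\cD'$ of sheaves of vector spaces.

{\em Step 2: an estimate.} Define subsheaves of $\cD'$ by
\[
T^N=\sum_{l\geq0}\;\sum_{j_1,\ldots,j_l\geq1}c_{j_1}\cdots c_{j_l}F^{N-j_1-\cdots-j_l}.
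\]
Then $c_mT^N\subset T^{N+m}$ and $D_mT^N\subset T^{N-m}$, whence $\Pi F^N\subset T^N$. The factor
$c_j$ raises the jet degree by $j-1$, which is at least $j/2$ for $j\geq2$. So a summand of
$T^{2n+s}$ with fewer than $s$ factors $c_1$ lies in $F^{n+1}$. With $\cM=\cD'/F^{n+1}$ we obtain,
for each $s\geq1$, a sheaf morphism
\begin{equation}
\label{Pi}
\Pi:\;\cD_\fa/F^{2n+s}\longrightarrow\cM/c_1^s\cM
\end{equation}
that lifts the projection onto $\cD_\fa/F^{n+1}$.

{\em Step 3: lifting.} The operator $c_1$ is injective on $\cM$, because it is so on the graded
pieces. The group $H^1(X,\cM)$ has a finite $c_1$-stable filtration whose quotients are
subquotients of the $\CC[\fg\times\fa']$-modules $H^1(Y_{\fa'},\cJ^j_{Y_{\fa'}})$, $j\leq n$. These
modules are finitely generated by properness. So there is an $s\geq1$ such that $c_1^{s-1}$ kills
all the $c_1$-power torsion of $H^1(X,\cM)$.

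Let $v\in\Gamma(X,F^n\cD_\fa/F^{2n+s})$. The obstruction $o\in H^1(X,\cM)$ to lifting the section
$\Pi v$ of $\cM/c_1^s\cM$ to $\cM$ satisfies $c_1^so=0$. The obstruction to lifting its image in
$\cM/c_1\cM$ is $c_1^{s-1}o=0$. By (\ref{Pi}), it follows that $v$ mod $F^{n+1}$ is the image of a
global section of $\cM$.

By Lemma~\ref{jets} for $\fa'$, the map $V_{\fa'}\to\Gamma(X,\cM)$ is onto. So $v$ mod $F^{n+1}$
comes from $V_\fa$ and therefore lies in $A_\fa^n$. This proves the claim for $r\geq n+s$.
\hfill$\qed$

\section{$W$-algebras}
\label{sect-w}

\subsection{Set-up}

\subsubsection{ }
Let $f$ be nilpotent, possibly zero, and include it into an $sl_2$-triple $\{f,h,e\}$. As in
\cite[\S3.1.1]{AKM}, let $\SSS=f+\fg^e$, let $\fm$ be the associated nilpotent subalgebra with
character $\chi=(f,.)$, and let $M$ be its group. The action map $G\times\SSS\to\fg$ is smooth, and
$M\times\SSS\to f+\fm^\perp$ is an isomorphism \cite{GG}.

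Denote by $\tS$, $\tS_\fa$, $\tS^\alpha$ the preimages of $\SSS$ in $Y$, $Y_\fa$, $Y^\alpha$. They
are smooth by transversality. They are connected, because the Kazhdan action of $\CC^*$ contracts
$\SSS$ to $f$ and the Springer fiber over $f$ is connected.

Until the end of sect.~\ref{reduction} we treat two cases at once. The symbols $(\cD,V,Y,\tS)$
stand either for $(\cD^k,V^k(\fg),Y,\tS)$ or for $(\cD_\fa,V_\fa,Y_\fa,\tS_\fa)$.

\subsubsection{ }
\label{construction}
Form the Rees sheaf
\[
\cR=\bigoplus_\Delta\bigoplus_{n\leq\Delta}\hbar^{\Delta-n}F^n\cD_\Delta\;\subset\;\cD[\hbar],
\]
and define $V_\hbar$ in the same way. Locally $\cR$ is generated by functions, by $\hbar$ times
coordinate vector fields, and by $\hbar\fh$. It is bigraded by $(\Delta,n)$, and
$\cR/\hbar^r\cR=\bigoplus_{n>-r}F^n/F^{n+r}$. So $Z_r$ is the image of $\Gamma(X,\cR/\hbar^r\cR)$
in $\CC[JY]$.

On each translate of the big cell $\cR$ is an algebra of free fields. By Wick's theorem its
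products and transition maps are differential operators modulo each power of $\hbar$. The
construction of \cite[\S2.2.8]{AKM} therefore applies. It gives a sheaf $\cA$ of $\hbar$-adic
vertex algebras on $JY$ that quantizes $\cO_{JY}$. Its sections over the preimage of an affine open
set $O\subset X$ form the $\hbar$-adic completion of $\cR(O)$.

Let $\Lambda$ be the Rees algebra of the Clifford vertex algebra of $\fm\oplus\fm^*$; it is free
over $\CC[\hbar]$. Write $C(E)=E\otimes_{\CC[\hbar]}\Lambda$ for the BRST complex of
\cite[\S2.3.5]{AKM}, and $\hat C(E)$ for its $\hbar$-adic completion. The differential uses only
the operators $x_{(j)}$, $j\geq0$, and $\hbar x_{(j)}$, $j<0$, on $E$, where $x\in\fm$.

We need the following parts of \cite[Theorems 2.3.3.1, 2.3.5.1]{AKM}. On an affine open subset of
$JY$, the complexes $C(\cO_{JY})$ and $\hat C(\cA)$ have no negative cohomology, and their $H^0$ is
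the space of sections of the zeroth cohomology sheaf. These cohomology sheaves are supported on
$JM\times J\tS$. Their direct images on $J\tS$ are, respectively, $\cO_{J\tS}$ and an $\hbar$-adic
quantization $\cA_f$ of it. We put
\[
\cD_{\tS,\sqrt\hbar}=\cA_f\otimes_{\CC[[\hbar]]}\CC((\sqrt\hbar)),
\]
adding the superscript $k$ in the first of our two cases. All these objects carry the Kazhdan
action of $\CC^*$, for which $\sqrt\hbar$ has weight 1, \cite[\S\S3.3.1, 3.3.2]{AKM}.

\subsection{Hamiltonian reduction and global sections}
\label{reduction}

\subsubsection{ }
By a {\em torsion module} we mean a $\CC[\hbar]$-module $E$ with the following properties. It is
killed by a power of $\hbar$. It is bigraded by $(\Delta,n)$, with both degrees bounded below and
each $E_\Delta$ finite dimensional. It carries operators $x_{(j)}$, $j\geq0$, and $\hbar x_{(j)}$,
$j<0$, for $x\in\fg$, with the same degrees and relations as on $\cR$. Examples are
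$V_\hbar/\hbar^rV_\hbar$ and $H^i(X,\cR/\hbar^r\cR)$.

If $\hbar E=0$, then $E$ is a $JG$-equivariant $\CC[J\fg]$-module, and we write $E|_{J\SSS}$ for
$E\otimes_{\CC[J\fg]}\CC[J\SSS]$. The next lemma is a form of Arakawa's vanishing theorem \cite{A}.

\begin{lem}
\label{exact}
If $E$ is a torsion module, then $H^i(C(E))=0$ for $i\neq0$. If moreover $\hbar E=0$, restriction
of the ghost-free component gives an isomorphism $H^0(C(E))\cong E|_{J\SSS}$.
\end{lem}

{\em Proof.} Filtering by the powers of $\hbar$, we may assume $\hbar E=0$. Then $C(E)$ is a
bicomplex, bounded in each jet degree. One differential is the Koszul differential of
$J(f+\fm^\perp)\subset J\fg$, and the other is the Chevalley differential of $\fm[t]$.

The map $G\times(f+\fm^\perp)\to\fg$ is smooth, so the induced map of arc spaces is flat. By
equivariance of $E$, the higher Koszul homology vanishes. The zeroth one is a $JM$-equivariant
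module on $JM\times J\SSS$, hence is $\CC[JM]\otimes E|_{J\SSS}$. Finally
$H^\bullet(\fm[t],\CC[JM])=\CC$, since $M$ is unipotent. \hfill$\qed$

\medskip
It follows that $\cW_\hbar=H^0(\hat C(V_\hbar))$ is complete and torsion free, with
\[
\cW_\hbar/\hbar\cW_\hbar=B:=(\gr V)|_{J\SSS}.
\]
Thus $B=\CC[J\SSS]$ in the first case and $B=\CC[J(\SSS\times_{\fh/W}\fa)]$ in the second. Put
$\cW_{\sqrt\hbar}=\cW_\hbar\otimes_{\CC[[\hbar]]}\CC((\sqrt\hbar))$.

In the first case $\cW_{\sqrt\hbar}^{\CC^*}=\cW^k(\fg,f)$, \cite[Corollary 3.2.6.2]{AKM}. In the
second case the natural map
\[
\cW^{-h^\vee}(\fg,f)\otimes_\fz\CC[J\fa]\longrightarrow\cW_{\sqrt\hbar}^{\CC^*}
\]
is an isomorphism. Indeed, both sides have nonnegative Kazhdan filtrations. The graded algebra of
the source is a quotient of $B$, that of the target is $B$, and the composite map $B\to B$ is the
identity.

\subsubsection{ }
Let $\res:\CC[JY]\to\CC[J\tS]$ be the restriction of functions; it preserves jet degree. Let
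$Z_f\subset\CC[J\tS]$ be the image of $\Gamma(J\tS,\cA_f)$, that is, the space of symbols of global
sections.

\begin{prop}
\label{transfer}
Restriction gives an isomorphism $\CC[JY]|_{J\SSS}\cong\CC[J\tS]$, and
\[
\res Z_\infty\;\subset\;Z_f\;\subset\;\bigcap_{r<\infty}\res Z_r.
\]
Each $\CC^*$-homogeneous element of $\res Z_\infty$ is the symbol of a homogeneous section.
\end{prop}

{\em Proof.} Take a finite affine cover $\{O_i\}$ of $X$, and let $K_r$ be the \v Cech complex of
$C(\cR/\hbar^r\cR)$. It is a bicomplex of finite length in the \v Cech direction, so both of its
spectral sequences converge.

On each intersection of the $O_i$ the BRST complex has no negative cohomology. This holds for $r=1$
by sect.~\ref{construction} and follows for all $r$ by induction. Hence $H^0(K_r)$ is the space of
families of classes in $H^0(C(\cR(O_i)/\hbar^r))$ that agree on overlaps. In particular
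$H^0(K_1)=\CC[J\tS]$, and the map $\Gamma(J\tS,\cA_f)\to\CC[J\tS]$ factors through every
$H^0(K_r)$.

Now take the \v Cech cohomology first. Lemma~\ref{exact}, applied to all the modules
$H^i(X,\cR/\hbar^r\cR)$, gives
\[
H^0(K_r)=H^0\bigl(C(\Gamma(X,\cR/\hbar^r\cR))\bigr).
\]
For $r=1$ this is the first assertion. For any $r$ it shows that a global section of $\cA_f$ is
represented modulo $\hbar^r$ by a cocycle with coefficients in $\Gamma(X,\cR/\hbar^r\cR)$. The
ghost-free component of this cocycle, taken modulo $\hbar$, lies in $Z_r$ and restricts to the
symbol of the section. So $Z_f\subset\res Z_r$.

Finally, $E=\Gamma(X,\cR)$ is torsion free, and $E/\hbar E=Z_\infty$. By Lemma~\ref{exact}, every
element of $\res Z_\infty$ comes from a cocycle in $C(Z_\infty)$, and $H^1(C(Z_\infty))=0$. So this
cocycle lifts, order by order, to a cocycle in $\hat C(E)$, which defines a global section of
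$\cA_f$. All complexes modulo $\hbar^r$ are graded by the Kazhdan weight, so the lifts can be
chosen homogeneous. \hfill$\qed$

\begin{rem}
The proof of (\ref{akm}) in \cite{AKM} identifies the cohomology of an $\hbar$-adically truncated
complex with the truncation of the cohomology. We avoid this step, because $Z_r\neq Z_\infty$ in
general. Propositions~\ref{approx} and \ref{stab} take its place.
\end{rem}

\subsubsection{ }
\label{criterion}
The morphism $V\to\Gamma(X,\cD)$ induces $\cW_\hbar\to\Gamma(J\tS,\cA_f)$, and hence
\begin{equation}
\label{Phi}
\cW_{\sqrt\hbar}\longrightarrow\Gamma(J\tS,\cD_{\tS,\sqrt\hbar}),\qquad
\cW_{\sqrt\hbar}^{\CC^*}\longrightarrow\Gamma(J\tS,\cD_{\tS,\sqrt\hbar})^{\CC^*}.
\end{equation}
Modulo $\hbar$ we get the map $B\to\CC[J\tS]$. It is obtained from the injection
$\gr V\to\CC[JY]$ by the exact functor of Lemma~\ref{exact}, so it is injective. Since $\cW_\hbar$
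is complete and $\Gamma(J\tS,\cA_f)$ is separated and torsion free, we obtain the following
criterion.

{\em The maps (\ref{Phi}) are injective. They are bijective if $Z_f=B$. If some homogeneous section
has its symbol outside $B$, then neither of them is surjective.}

For the last assertion, multiply the section by the power of $\sqrt\hbar$ that makes it invariant.

\subsection{Main result}

\subsubsection{ }
All the constructions for $\cD^k$ can be carried out over $\CC[\bk]$, where $\bk$ is an
indeterminate level of Kazhdan weight 0. Modulo $\hbar$ this only tensors the complexes with
$\CC[\bk]$. We denote the results by $\cD^\bk_{\tS,\sqrt\hbar}$ and $\cW^\bk(\fg,f)$. The latter
has graded algebra $\CC[J\SSS][\bk]$, so it specializes to $\cW^k(\fg,f)$ for every $k\in\CC$.

\begin{thm}
\label{main}
Let $\fg$ be a simple complex Lie algebra and $f\in\fg$ a nilpotent element.

(i) For every $k\in\CC$ the morphism
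\[
\cW^k(\fg,f)\longrightarrow\Gamma(J_\infty\tS,\cD^k_{\tS,\sqrt\hbar})^{\CC^*}
\]
is injective. It is an isomorphism if and only if $f$ is not principal and
$k+h^\vee\notin\QQ_{\geq0}$.

(ii) If $f$ is not principal, then
\[
\cW^\bk(\fg,f)\iso\Gamma(J_\infty\tS,\cD^\bk_{\tS,\sqrt\hbar})^{\CC^*}.
\]
Hence for every $k\in\CC$ the image of the morphism in (i) is the set of values at $\bk=k$ of the
invariant global sections of this family.

(iii) For every $f$ and every linear subspace $\fa\subset\fh$,
\[
\cW^{-h^\vee}(\fg,f)\otimes_\fz\CC[J_\infty\fa]\iso
\Gamma(J_\infty\tS_\fa,\cD_{\tS_\fa,\sqrt\hbar})^{\CC^*}.
\]
The same assertions hold for the asymptotic algebras, that is, before taking $\CC^*$-invariants.
\end{thm}

\subsubsection{Proof of the `if' part of (i).}
\label{proof-if}
Let $f$ be non-principal and $\kappa\notin\QQ_{\geq0}$. By sect.~\ref{criterion} and
Proposition~\ref{transfer}, it suffices to prove the following: if
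$\phi\in\Gamma(\tS,\cJ^n_{\tS})$ lies in $\res Z^n_r$ for all $r$, then $\phi$ is pulled back from
$J\SSS$.

{\em Step 1: $\phi$ is pulled back from $J\tS^\alpha$ for each simple root $\alpha$.} The union of
the nilradicals of the parabolic subalgebras of type $\alpha$ is the closure of the subregular
orbit, which contains every non-principal nilpotent element. Hence there is a point
$y\in\tS^\alpha\cap\Sigma^\alpha$. This is the only place where the assumption on $f$ is used.

On $\tS^\alpha$ consider the torsion free coherent sheaf $\cE=\eta_*\cJ^n_{\tS}$ and its locally
free subsheaf $\cE_0=\cJ^n_{\tS^\alpha}$. Restricting the inclusion of Proposition~\ref{approx}, we
see that $\phi$ is a section of $\cE_0+I_\alpha^s\cE$ for every $s$. By Krull's intersection
theorem for the stalk of $\cE/\cE_0$ at $y$, the section $\phi$ belongs to $\cE_0$ near $y$. So
$\phi$ is a rational section of the vector bundle $\cE_0$, regular at $y$.

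Let $D=\eta(\tS_{\alpha^\perp})$. This closed set is irreducible, since $\tS_{\alpha^\perp}$ is
smooth and connected, and it contains $y$. Over its complement $\eta$ is \'etale and surjective, so
$\phi$ is regular there. The only possible polar divisor of $\phi$ is thus $D$, and it is excluded
by regularity at $y$. As $\tS^\alpha$ is smooth, $\phi$ is a global section of $\cE_0$.

{\em Step 2: $\phi$ is pulled back from $J\SSS$.} Over the regular semisimple part of $\SSS$, the
variety $\tS$ is a $W$-torsor and $\tS^\alpha$ is its quotient by $s_\alpha$. By Step 1, $\phi$ is
$W$-invariant there. So it is a rational section of the vector bundle $\cJ^n_\SSS$.

Let $x\in\SSS$ be such that the centralizer of its semisimple part has semisimple rank at most 1.
This centralizer lies in a Levi factor of a parabolic subalgebra $\fp$ of some type $\alpha$. Then
$x\in\fp$ and $\mathrm{ad}\,x$ is invertible on $\fg/\fp$, so $\tS^\alpha\to\SSS$ is \'etale at
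$(x,\fp)$. By Step 1, $\phi$ is regular at $x$.

The remaining points of $\SSS$ form the preimage of a subset of codimension at least 2 under the
flat map $\SSS\to\fh/W$. Hence $\phi$ is regular on all of $\SSS$. \hfill$\qed$

\subsubsection{Proof of the `only if' part of (i).}
By sect.~\ref{criterion} we need a homogeneous section with symbol outside $\CC[J\SSS]$.

If $f$ is principal, then $\tS\cong\fh$ is affine, and so is $J\tS$. Every homogeneous function on
$J\tS$ then lifts, order by order, to a homogeneous section of $\cA_f$. A nonzero linear function
on $\fh$ is not $W$-invariant, so it gives the required section.

Now let $f$ be arbitrary and $\kappa\in\QQ_{\geq0}$. The space $Z_\infty$ contains a function not
fixed by $w_0$. For $\kappa>0$ this is Proposition~\ref{extra}, and for $\kappa=0$ take the symbol
of $\rho\in\pi^0$. The action map $JG\times J\tS\to JY$ is dominant, $W$ commutes with $JG$, and
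$Z_\infty$ is $JG$-stable. So $\res Z_\infty$ also contains a function not fixed by $w_0$. One of
its homogeneous components lies outside $\CC[J\SSS]$, and Proposition~\ref{transfer} lifts it to a
homogeneous section. \hfill$\qed$

\subsubsection{Proof of (ii) and (iii).}
The symbol of a global section of the family is a polynomial $\phi(\bk)\in\CC[J\tS][\bk]$. By
sect.~\ref{proof-if}, $\phi(k)\in\CC[J\SSS]$ for every irrational $k$. Hence
$\phi(\bk)\in\CC[J\SSS][\bk]$, and the argument of sect.~\ref{criterion} gives (ii).

For (iii), Propositions~\ref{stab} and \ref{transfer} show that each component of given jet degree
of an element of $Z_f$ lies in $\res A_\fa=B$. So $Z_f=B$, and sect.~\ref{criterion} applies. This
completes the proof of Theorem~\ref{main}. \hfill$\qed$

\subsection{Examples: $sl_2$ and $\cW^{(2)}_3$}
\label{example}

\subsubsection{ }
Let $\fg=sl_2$ and $f=0$. Neither $b$ nor $\beta b$ belongs to $V^k(sl_2)$, because $w_0$ changes
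the sign of their symbols. Put $v=\beta b-\kappa\,\partial\beta$. Formulas (\ref{wak}) give
\[
(x_-)_{(0)}b=2\kappa\,\partial\gamma,\qquad(x_+)_{(0)}v=0,\qquad(x_-)_{(1)}v=2(\kappa-1)b.
\]
The form $\partial\gamma$ has a pole at infinity, so $b$ extends to $\PP^1$ only for $\kappa=0$. It
follows that $\beta b$ can extend only for $\kappa=0$ or $\kappa=1$.

It does extend in both cases. For $\kappa=0$ it is a product of global sections. For $\kappa=1$ the
vector $v$ is singular of weight 2, so $(x_-)_{(0)}^3v=0$ by (W1), and Lemma~\ref{finite} applies.
In agreement with Theorem~\ref{main}(ii), this section does not deform with the level.

\subsubsection{ }
Let $\fg=sl_3$ and $f=E_{21}$. Then $\tS$ is the four dimensional simultaneous resolution of the
Kleinian singularity of type $A_2$, and $\cW^k(\fg,f)$ is the Bershadsky-Polyakov algebra
$\cW^{(2)}_3$. Its central quotient at $k=-3$ is localized in the final section of \cite{AKM}. By
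Theorem~\ref{main}, the algebra $\cW^{(2)}_3$ itself is the algebra of invariant global sections
over $J_\infty\tS$ precisely when $k+3\notin\QQ_{\geq0}$.

\end{document}
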